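\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[round]{natbib}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\inter}{int}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{definition}{Definition}

\title{Obviously Strategy-Proof Trading and the Value of Choice:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A designer reassigns tasks among agents who privately know their costs and can each insist on an endowment. \citet{vs2026} showed that the obviously strategy-proof trading mechanisms are essentially those that offer menus of polarized rays. I give a simpler proof. It rests on one identity: the interior of the set of types that take an action is the open half-space cut out by \emph{any} non-zero trade that the action can produce. The argument works for every open convex type space. I also give a short proof of the companion theorem on the value of choice.
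\end{abstract}

Suppose that a court wants to redistribute cases among its judges. It knows who handles each kind of case well, but not how burdensome each judge finds them, and any judge may insist on keeping their present docket. The court could let each judge select a set of acceptable dockets from a menu, and then look for an assignment that respects these selections. Which menus make the judges' decisions obvious? And does offering a choice help the court?

\citet{vs2026}, henceforth VS, answers both questions. The central result is that obvious strategy-proofness (OSP) essentially forces each set on the menu to be a ray from the agent's endowment, with different rays pointing in ``polarized'' directions. The other main result is that choice helps in every non-trivial problem.

The purpose of this paper is to prove the characterization (Theorem~\ref{thm:osp}) more simply. The idea is to study the set of types that take an action, instead of comparing the action's outcomes with one another. Let $x$ be a non-zero net trade that the action can produce. Under OSP, every type that gains from $x$ takes the action, and no type that loses from $x$ does. The set of types taking the action is therefore squeezed between an open half-space and its closure, and so its interior \emph{is} that half-space. This interior does not depend on $x$. A half-space determines the direction of its normal, which gives the rays. Different actions are taken by disjoint sets of types, which gives polarization.

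I also reprove the result on the value of choice (Theorem~\ref{thm:choice}), so both main theorems of VS are covered under their original numbers. The only outside result used is that two disjoint non-empty convex subsets of the plane lie on opposite closed sides of some line. The characterization needs a convention on ties and one on unused actions. Section~\ref{sec:conventions} shows that it is false without them.

\vspace{3mm}
\noindent\textit{Related literature}

\vspace{3mm}
The model and both theorems are due to VS, whose proofs are the only ones I know of. VS proves the characterization through six claims. The ray structure is obtained by applying Farkas' lemma to a pair of outcomes in both orders, followed by a case analysis of the four resulting multipliers. A third application gives polarization, and a separate claim handles actions that only remove tasks. Here identity \eqref{eq:cell} replaces the first two applications, the analysis of multipliers, and the separate claim. Two ingredients are shared with VS. Lemma~\ref{lem:sign} repackages Claims 1--3 of that proof, and polarization is still a separation statement, as in Claim 5. Both are proved afresh below. For Theorem~\ref{thm:choice} I use the bilateral mechanisms of VS, but find the trade by a symmetry argument instead of by separating cones.

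Obvious dominance was introduced by \citet{li2017}, who also prunes actions that no type takes. It is a familiar idea in multi-dimensional mechanism design that the boundaries between regions of the type space are normal to differences in allocations; see for example \citet{saksyu2005}. Rigidity results of a similar kind are known for dominant strategies: posted prices in \citet{hagerty1987}, and trade in pre-specified proportions in \citet{barbera1995}. Task allocation under a status-quo constraint is studied by \citet{baron2025}.

Section~\ref{sec:model} sets up the model, Section~\ref{sec:choice} treats the value of choice, and Section~\ref{sec:osp} proves the characterization. The last two are independent of each other. Section~\ref{sec:conclusion} concludes.

\section{Model}\label{sec:model}

There are $I\ge2$ kinds of task and $J$ agents. The vector $n\in\mathbb{Z}^I_{\ge0}$ lists the number of tasks of each kind. A (random) \emph{allocation} $\mu$ is described by expected assignments $\mu_j\in\R^I_+$ with $\sum_j\mu_j=n$.\footnote{Every such array comes from a lottery: give each task of kind $i$ to agent $j$ with probability $\mu_j(i)/n(i)$.} Its \emph{social cost} is $\sum_j\pi_j\cdot\mu_j$, for known performance vectors $\pi_j\in\R^I$. Agent $j$ has a private type $c_j$ and wants to minimize the \emph{workload} $c_j\cdot\mu_j$. Costs $c_j(i)$ are positive, types are independent, and $c_j$ has full support on a product of intervals $C_j\subset\R^I_+$. A \emph{status-quo} allocation $\sigma$ is given. Vector inequalities are coordinatewise.

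\subsection{Trading mechanisms}

A \emph{trading protocol} has three parts:
\begin{itemize}
\item an allocation $\eta$, the \emph{endowment};
\item for each agent $j$, an arbitrary set $K_j$ of actions and a \emph{trading set} $T_j^k\subset\R^I_+$ for each $k\in K_j$, where some action (\emph{opting out}) has trading set $\{\eta_j\}$;
\item a \emph{selection rule} $P$ from action profiles to allocations, with $P_j(k_j,k_{-j})\in T_j^{k_j}$.
\end{itemize}
A \emph{trading mechanism} is a protocol together with strategies $s_j:C_j\to K_j$. The net trades that action $k$ can produce for agent $j$ form the set
\[
X_j^k=\{P_j(k,k_{-j})-\eta_j \ :\ k_{-j}\in K_{-j}\}.
\]

\begin{definition}
Action $k$ is \emph{obviously dominant} for type $c$ of agent $j$ if
\[
\sup_{x\in X_j^k}c\cdot x\ \le\ \inf_{x\in X_j^l}c\cdot x\qquad\text{for all } l\ne k.
\]
A trading mechanism is \emph{OSP} if $s_j(c)$ is obviously dominant for $c$, for all $j$ and $c\in C_j$.
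\end{definition}

\noindent\textbf{Example.} In the \emph{bilateral protocol} with trade $\gamma\in\R^I$, agents $1$ and $2$ each accept or opt out, and the others can only opt out. If both accept, they receive $\eta_1+\gamma$ and $\eta_2-\gamma$, which must be non-negative. Otherwise the allocation is $\eta$. Accepting thus has net trades $\{0,\gamma\}$ for agent $1$ and $\{0,-\gamma\}$ for agent $2$.

\begin{lemma}\label{lem:sign}
Every $X_j^k$ contains $0$. Action $k$ is obviously dominant for $c$ if and only if
\begin{equation}\label{eq:sign}
c\cdot x\le0\ \text{ for all } x\in X_j^k,\qquad c\cdot x\ge0\ \text{ for all } x\in X_j^l,\ l\ne k.
\end{equation}
\end{lemma}
\begin{proof}
When everyone else opts out, market clearing leaves $\eta_j$ for agent $j$, so $0\in X_j^k$. Hence in the definition the supremum is at least $0$ and the infimum is at most $0$, and the inequality holds exactly when both equal $0$. (If $k$ is the only action, then $X_j^k=\{0\}$ and both conditions are trivial.)
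\end{proof}

\section{When does choice help?}\label{sec:choice}

A direct mechanism $m$ maps type profiles to allocations, and a trading mechanism is identified with the direct mechanism that it induces. Write $\bar m_j(c_j)=\E_{-j}[m_j(c_j,c_{-j})]$. Given slack parameters $\beta_j\ge1$, call $m$ \emph{feasible} if for all $j$ and $c_j,c_j'\in C_j$
\begin{align}
c_j\cdot\bar m_j(c_j)&\le c_j\cdot\bar m_j(c_j'), \tag{IC}\\
c_j\cdot\bar m_j(c_j)&\le\beta_j\,c_j\cdot\sigma_j. \tag{SQ}
\end{align}
Within a class of mechanisms, \emph{choice improves upon the status quo} if some feasible non-constant member has expected social cost strictly below that of $\sigma$. \emph{Choice is optimal} if no constant mechanism minimizes expected social cost among the feasible members.

\begin{theorem}\label{thm:choice}
Suppose that all agents have the same bounded support $C$ and that $\sigma_j(i)>0$ for all $i,j$. For any $(\beta_j)$, the following are equivalent.
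\begin{enumerate}[i.]
\item $C$ is not a single point, and the $\pi_j$ are not all equal.
\item Choice improves upon the status quo among OSP trading mechanisms.
\item Choice improves upon the status quo among all Bayesian incentive compatible (BIC) mechanisms.
\end{enumerate}
If in addition all $\beta_j=1$ and $C$ has dimension $I$, they are also equivalent to:
\begin{enumerate}[i.]
\setcounter{enumi}{3}
\item Choice is optimal among OSP trading mechanisms, and likewise among all BIC mechanisms.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:choice}}

Clearly \textit{ii} implies \textit{iii}. Also \textit{iii} implies \textit{i}: if $C$ is a point then all mechanisms are constant, and if the $\pi_j$ are equal then all allocations have the same social cost.

Assume \textit{i}, say with $\delta=\pi_1-\pi_2\ne0$, and let
\[
\Gamma=\{\gamma\in\R^I\ :\ c\cdot\gamma\text{ takes both positive and negative values on } C\}.
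\]
The center of $C$ is strictly positive. Moving it along a non-degenerate side gives a point of $C$ that is not proportional to it, since $I\ge2$. Some $\gamma$ has inner products $1$ and $-1$ with these two points, so $\Gamma\neq\varnothing$. Being open, $\Gamma$ contains a $\gamma$ with $\delta\cdot\gamma\ne0$. As $\Gamma$ is closed under multiplication by non-zero scalars, we can arrange that $\delta\cdot\gamma<0$, $\sigma_1+\gamma\ge0$ and $\sigma_2-\gamma\ge0$.

Run the bilateral protocol with endowment $\sigma$ and trade $\gamma$. Agent $1$ accepts when $c_1\cdot\gamma<0$, and agent $2$ when $c_2\cdot\gamma>0$. These strategies satisfy \eqref{eq:sign}, so the mechanism is OSP and satisfies (IC) and (SQ). By full support and independence, trade has probability $p\in(0,1)$. The mechanism is therefore non-constant, and it changes expected social cost by $p\,\delta\cdot\gamma<0$. This proves \textit{ii}.

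Finally, let all $\beta_j=1$ and let $C$ have dimension $I$. For a feasible constant mechanism $\mu$ and any $c\in C$, the numbers $c\cdot(\mu_j-\sigma_j)$ are non-positive and sum to zero over $j$, so they all vanish. Since $C$ spans $\R^I$, we get $\mu=\sigma$. Thus \textit{ii} implies that choice is optimal in both classes. If \textit{i} fails, then the $\pi_j$ are equal, and the constant mechanism $\sigma$ is optimal in both classes. \qed

\section{Obviously strategy-proof trading}\label{sec:osp}

Preferences are \emph{strictly monotone} if $C_j=\R^I_{++}$ for all $j$. A vector $\kappa$ is \emph{non-monotone} if $\kappa\not\ge0$ and $\kappa\not\le0$. The \emph{remedial set} of agent $j$ is $\{z\in\R^I_+:z\le\eta_j\}$.

\begin{definition}
A family of trading sets $T_j^k=\{\eta_j+t\kappa^k:t\ge0\}\cap\R^I_+$ consists of \emph{polarized rays} if each $\kappa^k$ is non-monotone and, for any two distinct actions $k,l$ in the family,
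\begin{equation}\label{eq:polar}
a\kappa^k+b\kappa^l\ge0\quad\text{for some } a,b\ge0,\text{ not both zero.}
\end{equation}
\end{definition}

A strategy is \emph{myopically optimal} if each type $c$ takes an action $k$ that minimizes the best case $\inf_{x\in X_j^k}c\cdot x$. If no action can lower the workload, all actions tie at $0$. We then require the agent to take one that cannot raise the workload, for instance by opting out.

\begin{definition}
A trading mechanism is a \emph{polarized ray mechanism} if all strategies are myopically optimal and each agent's menu, apart from actions with trading set $\{\eta_j\}$, consists either of polarized rays or of one action with the remedial set.
\end{definition}

A mechanism is \emph{effectively dominated} by another if the two have the same endowment, actions and strategies, and each set $\eta_j+X_j^k$ of the first lies in the corresponding trading set of the second. As in the proof in VS, \emph{redundant} actions are discarded in making this comparison. These are the actions that can only add work, meaning that $\{0\}\ne X_j^k\subset\R^I_+$.

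\begin{theorem}\label{thm:osp}
Every polarized ray mechanism is OSP. Conversely, under strictly monotone preferences, every OSP trading mechanism is effectively dominated by a polarized ray mechanism. No type takes a discarded action, and the selection rule can be left unchanged.
\end{theorem}

\begin{proof}
Fix an agent $j$, and drop the subscript from $C_j$, $s_j$ and $X_j^k$.

\medskip
\noindent\textit{Sufficiency.} Let $k=s(c)$. We check \eqref{eq:sign}. If no action can lower the workload, it holds by the rule for ties. Otherwise myopic optimality gives an $x\in X^k$ with $c\cdot x<0$. If $k$ has the remedial set, then all its trades are $\le0$ and all other actions produce only $0$, so \eqref{eq:sign} holds. If $k$ has a ray, then $c\cdot\kappa^k<0$, and \eqref{eq:polar} forces $c\cdot\kappa^l\ge0$ for every other ray. Again \eqref{eq:sign} holds.

\medskip
\noindent\textit{Necessity.} Let the mechanism be OSP, with $C=\R^I_{++}$. By Lemma~\ref{lem:sign}, every $x\in X^k$ satisfies
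\[
\{c\in C:c\cdot x<0\}\ \subset\ s^{-1}(k)\ \subset\ \{c\in C:c\cdot x\le0\}.
\]
For $x\ne0$, the set on the left is the interior of the set on the right. Hence, with $D^k=\inter s^{-1}(k)$,
\begin{equation}\label{eq:cell}
\boxed{\,D^k=\{c\in C:c\cdot x<0\}\quad\text{for every non-zero } x\in X^k.\,}
\end{equation}
The sets $D^k$ are pairwise disjoint, because $s$ is a function. Give the trading set $\{\eta_j\}$ to each action with $X^k=\{0\}$. For the other actions, the menu can be read off from \eqref{eq:cell}.

\begin{itemize}
\item If $D^k=\varnothing$, then every $x\in X^k$ is $\ge0$, so $k$ is redundant. A non-zero such $x$ has $c\cdot x>0$ throughout $C$, so no type takes $k$. Discard it.

\item If $D^k=C$, then every $x\in X^k$ is $\le0$. Give $k$ the remedial set. All other $D^l$ are empty, so the rest of the menu is just $\{\eta_j\}$.

\item Otherwise every non-zero $x\in X^k$ is non-monotone, so the hyperplane $x^\perp$ meets $C$. The boundary of $D^k$ in $C$ is $x^\perp\cap C$, a non-empty open piece of the hyperplane, which spans it. So $D^k$ determines $x^\perp$, and it determines the sign of $x$ as well. Thus all non-zero members of $X^k$ are positive multiples of one vector $\kappa^k$. Give $k$ the ray in this direction.
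\end{itemize}

For two rays $k\neq l$, the disjointness of $D^k$ and $D^l$ says that the convex set
\[
W=\{(c\cdot\kappa^k,\ c\cdot\kappa^l):c\in C\}\subset\R^2
\]
misses the open negative quadrant $Q$. Separating them by a line gives $(a,b)\ne0$ with $\inf_W(au+bv)\ge\sup_Q(au+bv)$. The supremum is finite, so $a,b\ge0$ and it equals $0$. Hence $c\cdot(a\kappa^k+b\kappa^l)\ge0$ for all $c\in C$, which is \eqref{eq:polar}.\footnote{Even this appeal to separation can be avoided. Let $z$ minimize $|z^-|^2$ on the segment from $\kappa^k$ to $\kappa^l$, where $z^-=\max(-z,0)$, and put $c=z^-$. The first-order condition gives $c\cdot\kappa\le c\cdot z=-|c|^2$ at both endpoints $\kappa$. If $c\ne0$, then $c+\varepsilon(1,\dots,1)\in D^k\cap D^l$ for small $\varepsilon>0$. So $z\ge0$.}

Do this for every agent, keeping the strategies and restricting $P$ to the remaining actions. Each new trading set contains $\eta_j+X^k$, so we have a trading mechanism that effectively dominates the original. Discarding actions can only shrink the sets of net trades, so \eqref{eq:sign} still holds. It says that the chosen action cannot raise the workload and that no other action can lower it. The strategies are therefore myopically optimal.
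\end{proof}

\subsection{Discussion of the definitions}\label{sec:conventions}

Some of the wording above is more explicit than in VS. Obvious dominance and polarization compare \emph{distinct} actions; for $k=l$, condition \eqref{eq:polar} would rule out every non-monotone ray. Rays are truncated to $\R^I_+$, where trading sets live. The set $\{\eta_j\}$ is offered alongside the rays, and several actions may carry it.

Two further conventions are needed for the theorem to be true. To see this, take the bilateral protocol with $\eta_1=\eta_2=(1,1)$.

\emph{Ties.} Let $\gamma=(1,-1)$, and enlarge the trading sets for accepting to rays. For type $(2,1)$ of agent $1$, both actions have best case $0$, but accepting is not obviously dominant. So ties cannot be broken arbitrarily, a point that VS leaves implicit. By Lemma~\ref{lem:sign}, every OSP strategy obeys our rule for ties, so the rule excludes no OSP mechanism.

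\emph{Redundant actions.} Let $\gamma=(1,0)$, with agent $1$ always opting out and agent $2$ always accepting. This is OSP, but $\eta_1+\gamma$ lies neither on a non-monotone ray from $\eta_1$ nor in the remedial set. The unused action of agent $1$ must therefore be discarded.

\subsection{Robustness to the type space}

The proof uses little about the positive orthant. Given a type space $C_j$, write $x\succeq_j0$ if $c\cdot x\ge0$ for all $c\in C_j$.

\begin{proposition}
Let each $C_j$ be any non-empty open convex subset of $\R^I$. Both directions of Theorem~\ref{thm:osp} hold when net trades are ordered by $\succeq_j$ in the definitions of non-monotone vectors, polarization, the remedial set and redundant actions.
\end{proposition}
\begin{proof}
Lemma~\ref{lem:sign} does not involve the type space, and sufficiency uses only that $x\succeq_j0$ implies $c\cdot x\ge0$. Necessity uses four further facts. Openness gives \eqref{eq:cell} and the description of the boundary of $D^k$. Openness also shows that a non-zero $x\succeq_j0$ has $c\cdot x>0$ throughout $C_j$. Convexity shows that $x^\perp$ meets $C_j$ when $x$ is non-monotone. Finally, convexity makes $W$ convex.
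\end{proof}

This covers bounded open boxes of types. It also covers the case in which some coordinates are goods and others are burdens, which VS raises in connection with transfers, as long as each coordinate is in fixed supply.

\section{Conclusion}\label{sec:conclusion}

Because any action may end in no trade, OSP reduces to a sign condition. That condition makes the set of types taking an action a half-space, up to its boundary. Rays are the normals of these half-spaces, and polarization is their disjointness. The problem of finding the best polarized ray mechanism, which VS approaches through a large-market relaxation, is not addressed here.

\begin{thebibliography}{9}

\bibitem[Barber\`a and Jackson(1995)]{barbera1995}
Barber\`a, S. and M.~O. Jackson (1995). Strategy-proof exchange. \emph{Econometrica} 63(1), 51--87.

\bibitem[Baron et~al.(2025)]{baron2025}
Baron, E.~J., R. Lombardo, J.~P. Ryan, J. Suh and Q. Valenzuela-Stookey (2025). Mechanism reform for task allocation. NBER Working Paper 32369, revised September 2025.

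\bibitem[Hagerty and Rogerson(1987)]{hagerty1987}
Hagerty, K.~M. and W.~P. Rogerson (1987). Robust trading mechanisms. \emph{Journal of Economic Theory} 42(1), 94--107.

\bibitem[Li(2017)]{li2017}
Li, S. (2017). Obviously strategy-proof mechanisms. \emph{American Economic Review} 107(11), 3257--3287.

\bibitem[Saks and Yu(2005)]{saksyu2005}
Saks, M. and L. Yu (2005). Weak monotonicity suffices for truthfulness on convex domains. \emph{Proceedings of the 6th ACM Conference on Electronic Commerce}, 286--293.

\bibitem[Valenzuela-Stookey(2026)]{vs2026}
Valenzuela-Stookey, Q. (2026). Obviously strategy-proof multi-dimensional allocation and the value of choice. arXiv:2601.20035.

\end{thebibliography}

\end{document}
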